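\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ra}{\rightarrow}
\newcommand{\Qp}{\mb{Q}_p}
\newcommand{\M}{\mc{M}}
\newcommand{\MM}{\mb{M}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Pc}{\check{\mb{P}}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\St}{St}
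\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}

\title[Lubin-Tate theory and Banach representations]{On non-abelian Lubin-Tate theory and admissible Banach representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho$ be a two-dimensional $p$-adic representation of $G_{\Qp}$ and let $B(\rho)$ correspond to it under the $p$-adic local Langlands correspondence. For every prime $p$, we show that $B(\rho)\otimes\rho$ embeds in the first \'etale cohomology group of the Lubin-Tate tower at infinity if and only if $\rho$ is absolutely irreducible or scalar. For an arbitrary $p$-adic field $F$, we show by a local argument that an admissible unitary Banach representation of $\GL_2(F)$ embeds in this cohomology if and only if it has no non-zero vector fixed by $\SL_2(F)$. We deduce an embedding theorem, with Galois action, for the globally defined candidates for the correspondence over $F$.
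\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent The $p$-adic Langlands program seeks to match two-dimensional $p$-adic Galois representations of a $p$-adic field $F$ with admissible unitary Banach representations of $\GL_2(F)$. For $F=\Qp$ such a correspondence $\rho\mapsto B(\rho)$ exists (see \cite{col}, \cite{cdp}). For other fields the standard candidates are Hecke eigenspaces in spaces of $p$-adic automorphic forms.

\medskip

\noindent The classical correspondence is realised in the $\ell$-adic cohomology of the Lubin-Tate tower, and one would like a $p$-adic analogue. Chojecki (Theorem 4.3 of \cite{cho}) constructed an equivariant injection
\begin{equation}\label{main}
B(\rho)\otimes_E\rho\hookrightarrow H^1(\M_{LT,\infty},E)
\end{equation}
under two hypotheses: $\rho$ is the restriction of a pro-modular representation of $G_{\mb{Q}}$, and its reduction is absolutely irreducible. He asked whether these hypotheses can be dropped, and whether $B(\rho)$ can be recovered from the cohomology.

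\medskip

\noindent Our first aim is to find the exact range of validity of \eqref{main}. The main result (Theorem \ref{thm:main}) says that \emph{for every prime $p$ and every continuous $\rho:G_{\Qp}\ra\GL_2(E)$, an injection \eqref{main} exists if and only if $\rho$ is absolutely irreducible or scalar}. Thus both hypotheses can be removed for absolutely irreducible $\rho$, while the statement fails for every non-scalar reducible $\rho$. In fact we list all tensor products $\Pi\otimes\sigma$ which occur, with $\Pi$ absolutely irreducible admissible and $\sigma$ a finite-dimensional representation of the Weil group. In particular, for $\rho$ absolutely irreducible, $B(\rho)$ is the only such $\Pi$ for which $\Pi\otimes\rho$ occurs.

\medskip

\noindent Our second aim is to go beyond $\Qp$. \emph{For every $F$, an admissible unitary Banach representation of $\GL_2(F)$ embeds in $H^1(\M_{LT,\infty},E)$ if and only if it has no non-zero $\SL_2(F)$-invariant vector} (Theorem \ref{thm:all}). The proof is local, and it needs no assumption on the length, the size or the central character of the representation. We deduce the analogue of \eqref{main} over $F$ for Hecke eigenspaces whose local Galois representation is absolutely irreducible (Theorem \ref{thm:F}).

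\medskip

\noindent We use the functors $S^i$ introduced by Scholze in \cite{slt}. Their values on $B(\rho)$ were studied by patching in \cite{ck}, \cite{pa}, \cite{hw}, and for all absolutely irreducible $\rho$ with $p>2$ in \cite{dps}. Colmez, Dospinescu and Nizio{\l} \cite{cdn} related $S^1(\pi)$ to maps from the \emph{dual} of $\pi$ to the cohomology at infinity, and they described the cohomology of the Drinfeld tower over $\Qp$ at finite level for $p>3$. Maps from $\pi$ itself, as in \eqref{main}, turn out to be governed by the dual of $S^1(\pi)$. This is a form of Poincar\'e duality, related to the one of Hansen and Mann \cite{hm}. We prove it using the class of the diagonal, in the manner of \cite{lrz}.

\medskip

\noindent The main point is then to show that there are enough such maps. For this we replace the modular curve of \cite{cho} by a local object, the space of pairs of modifications of the trivial bundle on the Fargues-Fontaine curve. As in \cite{cho}, we cut it into the parts lying over $\mb{P}^1(F)$ and over the Drinfeld half-plane. Global arguments enter only to identify the Galois action. For $F=\Qp$ and $p>2$ this identification is essentially contained in the patching arguments quoted above. Our proof of it uses no patching and includes $p=2$.

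\section{Lubin-Tate tower at infinity}

This section contains the geometric input. We use diamonds and their \'etale cohomology \cite{ecd}, and vector bundles on the Fargues-Fontaine curve (Chapter II of \cite{fs}).

Let $F$ be a finite extension of $\Qp$ with residue field $\mb{F}_q$ and Weil group $W$, and let $C$ be its completed algebraic closure. Put $G=\GL_2(F)$ and $G^1=\SL_2(F)$. Let $P\subset G$ be the upper-triangular Borel subgroup and $N$ its unipotent radical. Let $D$ be the quaternion division algebra over $F$ and $D^1$ its group of elements of norm one. The coefficient field $E$ is finite over $\Qp$, with ring of integers $\mc{O}$, uniformiser $\varpi$ and residue field $k$. We write $\Lambda=\mc{O}/\varpi^s$. Class field theory sends uniformisers to geometric Frobenii, and $\varepsilon$ is the cyclotomic character.

For an \'etale sheaf $\mc{F}$ of $\Lambda$-modules on a diamond over $C$ we put $\mc{F}^+=\mc{F}\otimes_{\mb{Z}/p^s}\OO^+/p^s$. The sheaf $\OO^+/p^s$ is compatible with quasi-pro-\'etale pullback (see Section 2 of \cite{mw}). A module is almost zero if it is killed by the maximal ideal of $\mc{O}_C$.

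\subsection{Geometry of the tower}

We recall the description of $\M=\M_{LT,\infty}$ from \cite{sw}, \cite{berk}. A perfectoid space over $C$ determines a relative Fargues-Fontaine curve for $F$ with a divisor $\infty$. The space $\M$ classifies pairs $(x,y)$ of sections of $\OO(1/2)$ such that the section $\delta=x\wedge y$ of $\OO(1)$ has divisor $\infty$. Equivalently, it classifies modifications $\OO^2\hookrightarrow\OO(1/2)$ of length one at $\infty$.

The group $G$ acts on the column vector ${}^t(x,y)$, and $D^\times$ acts by automorphisms of $\OO(1/2)$. The Weil group acts through the $W$-torsor $\Spd C\ra\Div^1_F$. This differs from the action given by the Weil descent datum by powers of the absolute Frobenius, which are invisible in \'etale cohomology. There are three basic maps.

\begin{itemize}
\item Let $\Pc$ be the projective line of subsheaves of $\OO(1/2)$ of colength one at $\infty$. The map $\M\ra\Pc$ is a $G$-torsor. For $K\subset G$ compact open, $\M_K=\M/K$ is the Lubin-Tate space of level $K$.
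\item Let $\mb{P}$ be the projective line of modifications $\OO^2\subset\mc{E}_1$ of length one at $\infty$. The bundle $\mc{E}_1$ is $\OO(1)\oplus\OO$ at the points of $\mb{P}^1(F)$ and $\OO(1/2)$ at the points of $\Omega=\mb{P}\setminus\mb{P}^1(F)$. The map $\M\ra\Omega$ is a $D^\times$-torsor.
\item Let $\mc{T}\simeq\underline{F^\times}\times\Spd C$ be the space of sections of $\OO(1)$ with divisor $\infty$. The map $\delta:\M\ra\mc{T}$ has connected fibres \cite{str}. A fibre $\M^\circ$ is a $G^1$-torsor over $\Pc$ and a $D^1$-torsor over $\Omega$, and $\M\simeq\M^\circ\times\underline{F^\times}$.
\end{itemize}

For a smooth character $\chi:F^\times\ra\Lambda^\times$, Lubin-Tate theory gives
\begin{equation}\label{H0}
\Lambda\cdot(\chi^{-1}\circ\delta)\simeq(\chi\circ\det)\otimes\chi
\end{equation}
as a $G\times W$-submodule of $H^0(\M,\Lambda)$. This fixes our conventions. They agree with those for modular curves in \cite{em}, which are used in \cite{cho}.

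Let $F_2\subset D$ be an unramified quadratic extension of $F$, and let $\mu\subset F_2^\times\cap D^1$ be the group of $(q+1)$-th roots of unity.

\begin{lemm}\label{lem:mu}
The group $D^1$ is topologically generated by finitely many conjugates of $\mu$.
\end{lemm}
\begin{proof}
The group $D^1$ is the semidirect product of $\mu$ and a pro-$p$ group, and the latter is its commutator subgroup \cite{rie}. The quotient of $D^1$ by the closed normal subgroup generated by $\mu$ is therefore pro-$p$ with trivial abelianisation, hence trivial. Finitely many conjugates suffice because the Frattini subgroup of a compact $p$-adic Lie group is open.
\end{proof}

\subsection{First cohomology group}

As in \cite{cho}, we put
$$H^1(\M,E)=\Big(\varprojlim_s H^1(\M,\mc{O}/\varpi^s)\Big)\otimes_{\mc{O}}E.$$
The transition maps on $H^0$ are surjective, so the inverse limit is torsion-free. It is the unit ball of a Banach space on which $G\times D^\times\times W$ acts by isometries.

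Let $\Omega_n$ be the standard connected $\GL_2(\mc{O}_F)$-stable affinoids exhausting $\Omega$, and let $\mc{U}_n\subset\M^\circ$ be their preimages.

\begin{lemm}\label{lem:H1}
\begin{enumerate}
\item A class in $H^1(\M,\Lambda)$ which vanishes on $g\mc{U}_n$ for all $g\in G$ and all $n$ is zero. In particular, the stabiliser in $D^1$ of any class is closed.
\item For an open subgroup $H$ of $G^1$ or of $D^1$ there is an exact sequence
$$0\ra H^1(H,\Lambda)\ra H^1(\M^\circ/H,\Lambda)\ra H^1(\M^\circ,\Lambda)^H\ra H^2(H,\Lambda).$$
\item The module of $G$-smooth vectors in $H^1(\M,\Lambda)$ is $\varinjlim_K H^1(\M_K,\Lambda)$.
\item $H^1(\M,E)^{G^1}=0$.
\end{enumerate}
\end{lemm}
\begin{proof}
The monodromy groups of the torsors $\mc{U}_n\ra\Omega_n$ increase, and their union is dense in $D^1$ because $\M^\circ$ is connected. As the Frattini subgroup is open, $\mc{U}_n$ is connected for large $n$. For a profinite set $Z$ we have $H^i(\mc{U}_n\times Z,\Lambda)=C^\infty(Z,H^i(\mc{U}_n,\Lambda))$, and for $i=0$ this is eventually constant. Hence
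$$H^1(\M^\circ\times Z,\Lambda)=\varprojlim_n C^\infty(Z,H^1(\mc{U}_n,\Lambda)).$$
This proves the first assertion of (1). The second follows, since $D^1$ acts smoothly on $H^1(g\mc{U}_n,\Lambda)$. The same formula shows that the term $E_2^{0,1}$ of the \v{C}ech spectral sequence of $\M^\circ\ra\M^\circ/H$ is the module of $H$-invariants, which gives (2).

For $H$ compact, $H^1(H,\Lambda)$ and $H^2(H,\Lambda)$ are finite, so they restrict to zero on a smaller open subgroup. The components of $\M_K$ are quotients of fibres of $\delta$ by $K\cap G^1$. So (3) follows from (1) and from (2) applied to each fibre.

Finally, $H^1(\Pc,\Lambda)=0$, and $H^2(G^1,\Lambda)$ is killed by the number of roots of unity in $F$ \cite{moo}. By (1) and (2) this number kills $H^1(\M,\Lambda)^{G^1}$ for all $s$, which gives (4).
\end{proof}

\begin{lemm}\label{lem:unif}
Let $H\subset D^1$ be open and let $Y=\mc{U}_n/H$. Some open subgroup of $G^1$ acts trivially on the whole of $H^1(Y,\Lambda)$.
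\end{lemm}
\begin{proof}
The affinoid $Y$ is finite \'etale over $\Omega_n\subset\mb{A}^1$. Let $z$ be the coordinate and let $\mb{B}(r)$ be the closed disc of radius $r$. For small $r$, the map $(y_1,y_2)\mapsto(y_1,z(y_2)-z(y_1))$ identifies a neighbourhood of the diagonal in $Y\times Y$ with $Y\times\mb{B}(r)$.

Put $r'=|p|^{s+2}r$. Over a complete algebraically closed field, every unit on $\mb{B}(r)$ is a $p^s$-th power on $\mb{B}(r')$. By Kummer theory, for every $c\in H^1(Y,\Lambda)$ the class $p_2^*c$ vanishes on the geometric fibres of $p_1:Y\times\mb{B}(r')\ra Y$. It is thus a pullback by $p_1$, and restriction to the diagonal gives $p_2^*c=p_1^*c$ on $Y\times\mb{B}(r')$. Since $Y$ is quasi-compact, this neighbourhood contains the graph of every $g$ close enough to $1$. For such $g$ we get $g^*c=c$.
\end{proof}

\subsection{Quotient by the Borel subgroup}

The quotient $\M/P$ was studied in \cite{lud} and \cite{jl}. Let $\chi=\chi_1\otimes\chi_2:P\ra\Lambda^\times$ be a smooth character. Let $\mc{L}_\chi$ be the local system on $\M/P$ of functions $\phi$ on $\M$ with $\phi(bm)=\chi(b)\phi(m)$.

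\begin{prop}\label{prop:borel}
The group $W$ acts on $H^1(\M/P,\mc{L}_\chi)$ through $\chi_1^{-1}$. If $\Lambda=k$, then $\mu$ acts non-trivially on this space.
\end{prop}
\begin{proof}
Let $\mc{B}$ be the space over $\bar{\mb{F}}_q$ of fibrewise non-zero sections $y$ of $\OO(1/2)$. By stability such a section is saturated, and $x\mapsto x\wedge y$ identifies its cokernel with $\OO(1)$. Hence $(x,y)\mapsto(y,\delta)$ identifies $\M/N$ with $\mc{B}\times\mc{T}$, and $\diag(a,d)$ acts by $(y,\delta)\mapsto(dy,ad\delta)$. Therefore
$$\M/P=Y\times\Spd C,\qquad Y=\mc{B}/F^\times,\qquad \mc{L}_\chi=\mc{L}'\boxtimes\mc{L}''.$$
Here $\mc{L}'$ is attached to the torsor $\mc{B}\ra Y$ and to $\chi_2/\chi_1$. The sheaf $\mc{L}''$ is generated by $\chi_1\circ\delta$, on which $W$ acts by $\chi_1^{-1}$.

The bundle $\OO(1/2)$ is the direct image of $\OO(1)$ from the curve for $F_2$. So $Y$ is a torsor over $\mc{B}/F_2^\times=\Div^1_{F_2}$ under the profinite group $F_2^\times/F^\times$. Both $\Div^1_{F_2}$ and the spatial diamond $\Div^1_{F_2}\times\Spd C$ have fundamental group $G_{F_2}$ (see \cite{wei}). By Lubin-Tate theory, $Y$ corresponds to the abelian extension $L/F_2$ with group $F_2^\times/F^\times$. The sheaf $\mc{L}'$ descends to a finite layer, where it is given by a Galois character $\theta$. Passing to the limit over the finite layers gives
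$$H^1(Y\times\Spd C,\mc{L}')=H^1(G_L,\theta).$$
All these classes come from $Y$, so $W$ fixes them. This proves the first claim.

For the second, we enlarge $k$ and extend $\chi_2/\chi_1$ to $F_2^\times$. Then $\theta$ extends to $G_{F_2}$. Up to a twist by a character, $\mu$ acts through the natural action of its image $\bar\mu\neq1$ in $\Gal(L/F_2)$. It suffices to see that every character $\xi$ of $\bar\mu$ occurs, that is, $H^1(G_{L^{\bar\mu}},\theta\xi^{-1})\neq0$. For a large finite layer $L'$ of $L^{\bar\mu}$, Tate's Euler characteristic formula gives $\dim H^1(G_{L'},\theta\xi^{-1})\geq[L':\Qp]$. The dimension of the kernel of restriction to $L^{\bar\mu}$ is at most the number of generators of $\Gal(L^{\bar\mu}/L')$, which is bounded. Since $L^{\bar\mu}$ has infinite degree, we are done.
\end{proof}

\subsection{Pairs of modifications}\label{sec:sigma}

Let $\Delta$ be a section of the projective bundle of a rank two vector bundle. By the Kummer sequence, $\OO(\Delta)$ and its canonical section define a class in $H^2$ with support in $\Delta$, that is, a morphism $\Delta_*\Lambda\ra\Lambda(1)[2]$. Tensoring with a complex $\mc{F}$ gives the Gysin map
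\begin{equation}\label{gysin}
\Delta_*\Delta^*\mc{F}\ra\mc{F}(1)[2].
\end{equation}
It is natural in $\mc{F}$ and compatible with base change. Its composite with $\mc{F}\ra\Delta_*\Delta^*\mc{F}$ is the product with $c_1(\OO(\Delta))$. This construction also applies to vector bundles for the v-topology, since \'etale sheaves have the same \'etale and v-cohomology (Section 14 of \cite{ecd}).

Let $\Sigma$ be the space of chains $\OO^2\subset\mc{E}_1\supset\mc{E}_2$ of modifications of length one at $\infty$. The map $f:\Sigma\ra\mb{P}$ is the projective bundle of $\mc{E}_1|_\infty$. Pro-\'etale locally it is a relative projective line, so $\Sigma$ is a spatial diamond. Let $\Delta$ be the section $\mc{E}_2=\OO^2$. Everything is equivariant for $G$, which acts through $\OO^2$.

The locus where $\mc{E}_2$ is geometrically trivial is open, and the trivialisations form a $G$-torsor on it (Theorem III.2.4 of \cite{fs}). A smooth $\Lambda[G]$-module $\pi$ therefore defines an \'etale sheaf on this locus. Let $\mc{G}_\pi$ be its extension by zero to $\Sigma$. Then $\Delta^*\mc{G}_\pi$ is the constant sheaf $\pi$ with its given action of $G$. We ignore Tate twists when working on $\Sigma$. The Gysin map and the restriction to $\Delta$ give $G$-equivariant maps
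$$\pi\xrightarrow{\ u\ }H^2(\Sigma,\mc{G}_\pi)\xrightarrow{\ \res\ }H^2(\mb{P},\pi)=\pi.$$
The next computation is familiar from the geometric Satake equivalence.

\begin{lemm}\label{lem:two}
We have $\res\circ u=-2$.
\end{lemm}
\begin{proof}
The composite is the degree of $\Delta^*\OO(\Delta)=\mc{H}om(\OO^2/\mc{E}_1(-\infty),\mc{E}_1/\OO^2)$. The source is the tautological quotient bundle on $\mb{P}$, of degree $1$. The target is the tautological subbundle, of degree $-1$.
\end{proof}

For $z\in\mb{P}^1(F)$, let $\Sigma_z=f^{-1}(z)$ and let $N_z$ be the unipotent radical of the stabiliser of $z$. Let $\pi_z\subset\pi$ be the sum of the images of all $N_z$-equivariant maps $C_c^\infty(N_z,\Lambda)\ra\pi$. We have $g\pi_z=\pi_{gz}$.

\begin{lemm}\label{lem:fibre}
For $v\in\pi_z$, the image of $u(v)$ in $H^2(\Sigma_z,\mc{G}_\pi^+)$ is almost zero.
\end{lemm}
\begin{proof}
At $z$ we have $\mc{E}_1=\OO(\infty)\oplus\OO$. At one point of the projective line $\Sigma_z$ the bundle $\mc{E}_2$ contains $\OO(\infty)$ and is not trivial. On the complement $j:\mb{A}^1\hookrightarrow\Sigma_z$ it is an extension of $\OO$ by $\OO$, so the $G$-torsor reduces to the $N_z$-torsor of splittings. The total space of the latter is the space of sections of $\OO(\infty)$. This is the perfectoid open disc $\widetilde{\mb{D}}$, the universal cover of the Lubin-Tate formal group of $F$ (Proposition II.2.2 of \cite{fs}).

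Every smooth $\Lambda[N_z]$-module $\tau$ thus gives a sheaf $\mc{F}_\tau$ on $\mb{A}^1$ and a Gysin map $\tau\ra H^2(\Sigma_z,j_!\mc{F}_\tau^+)$ at the point $\Delta(z)$. This map is natural in $\tau$, and for $\tau=\pi$ it is the map in the statement. It suffices to show that its target is almost zero for $\tau=C_c^\infty(N_z,\Lambda)$.

Identify $N_z$ with $F$, and put $\mb{D}_m=\widetilde{\mb{D}}/p^m\mc{O}_F$. This is a classical open disc, and the map $\lambda_m:\mb{D}_m\ra\mb{A}^1$ is \'etale and partially proper. We have $\mc{F}_\tau=\varinjlim_m\lambda_{m!}\Lambda$. Let $t$ be a coordinate on $\mb{D}_0$. Using cohomology with compact support (Chapter 5 of \cite{hub}) we get
$$H^2(\Sigma_z,j_!\mc{F}_\tau^+)=\varinjlim_m H^2_c(\mb{D}_m,\Lambda^+)=\varinjlim_{r<1}\varinjlim_m H^2_{\{|t|<r\}}(\mb{D}_m,\Lambda^+).$$
For fixed $r$, excision places the inner limit in an exact sequence between $H^1(\{|t|=r\},\Lambda^+)$ and $H^2(\{|t|\leq r\},\Lambda^+)$, both subsets being taken in $\widetilde{\mb{D}}$. They are affinoid perfectoid, so both groups are almost zero.
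\end{proof}

\section{On admissible representations}

We now compute the multiplicity of a torsion representation in the cohomology, and show that it is large. In this section $\pi$ is a smooth admissible $\Lambda[G]$-module. Its dual $\pi^\vee=\Hom_\Lambda(\pi,\Lambda)$ is a noetherian $\Lambda[[\GL_2(\mc{O}_F)]]$-module, and all subquotients of $\pi$ are admissible.

\subsection{General facts and duality}

Let $\mc{F}_\pi$ be the \'etale sheaf on $\Pc$ obtained from $\pi$ by descent along $\M\ra\Pc$, and put $S^i(\pi)=H^i(\Pc,\mc{F}_\pi)$. The functor $\pi\mapsto\mc{F}_\pi$ is exact, and it is defined on all smooth modules.

\begin{theo}[Scholze]\label{thm:sch}
The module $S^i(\pi)$ is a smooth admissible representation of $D^\times$, and it is zero for $i>2$. It does not change if $C$ is replaced by a complete algebraically closed extension $C'$. The map $S^i(\pi)\otimes_{\mb{Z}_p}\mc{O}_{C'}\ra H^i(\Pc_{C'},\mc{F}_\pi^+)$ is an almost isomorphism.
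\end{theo}
\begin{proof}
This is Theorem 3.2 of \cite{slt}, followed by d\'evissage to pass from $\mb{F}_p$ to $\Lambda$.
\end{proof}

\begin{coro}\label{cor:bc}
Let $Y$ be a locally spatial diamond over $C$, and let $p_1,p_2$ be the projections of $Y\times\Pc$. Then $R^ip_{1*}p_2^*\mc{F}_\pi$ is the constant sheaf $S^i(\pi)$, and $S^i(\pi)^+\ra R^ip_{1*}((p_2^*\mc{F}_\pi)^+)$ is an almost isomorphism.
\end{coro}
\begin{proof}
As $p_1$ is quasi-compact and quasi-separated, the stalks at a geometric point $\Spa(C',C'^+)$ are the cohomology groups of the fibre (Section 16 of \cite{ecd}). The generisation maps between stalks are isomorphisms for $\mc{F}_\pi$ and almost isomorphisms for $\OO^+/p^s$. So we may replace $C'^+$ by $\mc{O}_{C'}$ and apply the theorem.
\end{proof}

By passing to filtered colimits, the same statements hold for constant sheaves in place of $\mc{F}_\pi$.

\begin{prop}\label{prop:dual}
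The trace $H^2(\Pc,\Lambda(1))\simeq\Lambda$ induces $D^\times\times W$-equivariant isomorphisms
$$\Ext^i_{\Pc}(\mc{F}_\pi,\Lambda)\simeq S^{2-i}(\pi)^\vee(-1).$$
\end{prop}
\begin{proof}
For a bounded complex $A$ of $\Lambda$-modules, let $\Theta A$ be the constant complex $A(1)[2]$ on $\Pc$. The classes $1$ and $h=c_1(\OO_{\Pc}(1))$ give $R\Gamma(\Theta A)=A(1)[2]\oplus A$. Let $\tr_A$ be the projection onto $A$.

Let $\mc{F}$ be either $\mc{F}_\pi$ or some $\Theta A$. Apply $Rp_{1*}$ to the Gysin map \eqref{gysin} for $p_2^*\mc{F}$ and the diagonal of $\Pc\times\Pc$. By Corollary \ref{cor:bc} we obtain a map $\eta_{\mc{F}}:\mc{F}\ra\Theta R\Gamma(\mc{F})$, natural in $\mc{F}$. The class of the diagonal is $p_1^*h+p_2^*h$. The coefficient of $p_2^*h$ is $1$, which gives $\Theta(\tr_A)\circ\eta_{\Theta A}=\mathrm{id}$. The map $R\Gamma(\eta_{\mc{F}})$ is $p_2^*$ followed by the product with the class of the diagonal. The coefficient of $p_1^*h$ is $1$, which gives $\tr_{R\Gamma(\mc{F})}\circ R\Gamma(\eta_{\mc{F}})=\mathrm{id}$.

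By these two identities and naturality, the maps $\varphi\mapsto\tr_A\circ R\Gamma(\varphi)$ and $\lambda\mapsto\Theta(\lambda)\circ\eta_{\mc{F}_\pi}$ are inverse bijections between $\Hom(\mc{F}_\pi,\Theta A)$ and $\Hom(R\Gamma(\mc{F}_\pi),A)$. We take $A=\Lambda(-1)[i-2]$ and use that $\Lambda$ is self-injective.
\end{proof}

\subsection{Multiplicity functor}

Since $q+1$ is prime to $p$, we have an idempotent
$$e=1-\frac{1}{q+1}\sum_{\xi\in\mu}\xi\in\mc{O}[D^1].$$
It commutes with $G\times W$ and kills $H^0(\M,\Lambda)$. We define
$$\MM(\pi)=\Hom_G(\pi,eH^1(\M,\Lambda)).$$

\begin{prop}\label{prop:mult}
There is a natural $W$-equivariant isomorphism $\MM(\pi)\simeq(eS^1(\pi))^\vee(-1)$, compatible with change of $s$. The functors $eS^1$ and $\MM$ are exact, and they kill $\pi$ if $G^1$ acts trivially on $\pi$. Moreover $S^0(\pi)\simeq\pi^{G^1}$ and $S^2(\pi)^\vee\simeq(\pi_{G^1})^\vee$ as $\Lambda$-modules.
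\end{prop}
\begin{proof}
The sheaf attached to $\cInd_K^G\Lambda$ represents the functor $\mc{F}\mapsto\mc{F}(\M_K)$. So the exact functor $\pi\mapsto\mc{F}_\pi$ on smooth modules has right adjoint $\mc{F}\mapsto\varinjlim_K\mc{F}(\M_K)$. We get a $D^\times\times W$-equivariant spectral sequence
\begin{equation}\label{ss}
E_2^{i,j}=\Ext^i_G\big(\pi,\varinjlim_K H^j(\M_K,\Lambda)\big)\Rightarrow\Ext^{i+j}_{\Pc}(\mc{F}_\pi,\Lambda).
\end{equation}
The idempotent $e$ kills the row $j=0$. By Lemma \ref{lem:H1}(3) it follows that $\MM(\pi)=e\Ext^1(\mc{F}_\pi,\Lambda)$, and Proposition \ref{prop:dual} gives the formula.

As $\M^\circ$ is a connected $G^1$-torsor over $\Pc$, we have $S^0(\pi)=\pi^{G^1}$ and $\Hom(\mc{F}_\pi,\Lambda)=(\pi_{G^1})^\vee$, with trivial action of $D^1$. The second module is dual to $S^2(\pi)$. So $e$ kills $S^0$ and $S^2$, which implies exactness. If $G^1$ acts trivially, then $\mc{F}_\pi$ is constant and $S^1(\pi)=0$.
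\end{proof}

These functors commute with enlarging $E$. By \eqref{H0} we have
\begin{equation}\label{twist}
S^1(\pi\otimes\chi\circ\det)\simeq S^1(\pi)\otimes\chi^{-1},\qquad \MM(\pi\otimes\chi\circ\det)\simeq\MM(\pi)\otimes\chi
\end{equation}
as $W$-modules. We write $\St=C^\infty(\mb{P}^1(F),\Lambda)/\Lambda$.

\begin{lemm}\label{lem:ps}
The group $W$ acts on $\MM(\Ind_P^G\chi_1\otimes\chi_2)$ through $\chi_1\varepsilon^{-1}$. For $\Lambda=k$, the functor $\MM$ is non-zero on every $\Ind_P^G\chi$ and on every twist of $\St$.
\end{lemm}
\begin{proof}
The map $\M/P\ra\Pc$ is a fibre bundle with profinite fibre $P\backslash G$, and the derived direct image of $\mc{L}_\chi$ is $\mc{F}_{\Ind\chi}$. Thus $S^1(\Ind_P^G\chi)=H^1(\M/P,\mc{L}_\chi)$. Now use Propositions \ref{prop:borel} and \ref{prop:mult}.
\end{proof}

\subsection{Kernel of the functor}

The next result is the main step in the proofs of all our embedding theorems.

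\begin{prop}\label{prop:kernel}
If $\MM(\pi)=0$, then $G^1$ acts trivially on $4\pi$.
\end{prop}
\begin{proof}
The hypothesis passes to subquotients. By Lemma \ref{lem:ps}, no mod $p$ principal series and no twist of the mod $p$ Steinberg representation is a subquotient of $\pi$, even after enlarging $E$.

Let $\pi'=\ker(\pi\ra\pi_{G^1})$ and $\pi''=\pi'/(\pi')^{G^1}$. Since $G^1$ is perfect, $\pi'$ has no $G^1$-coinvariants, and $\pi''$ has neither invariants nor coinvariants. If $4\pi''=0$, then $4\pi'$ is a quotient of $\pi'$ with trivial action of $G^1$, so $4\pi'=0$, which is the claim. We may therefore assume that $\pi^{G^1}=\pi_{G^1}=0$, and we must show that $4\pi=0$. Now $S^0(\pi)=S^2(\pi)=0$. The group $\mu$ acts trivially on $A=S^1(\pi)$, hence so does $D^1$, by Lemma \ref{lem:mu}.

\medskip

\noindent\emph{Step 1: excision.} We have $\Sigma\times_{\mb{P}}\M=\M\times\Pc$, and $\mc{G}_\pi$ pulls back to $p_2^*\mc{F}_\pi$. By Corollary \ref{cor:bc}, the restriction of $Rf_*\mc{G}_\pi$ to $\Omega$ lies in degree one. It is the sheaf attached to the $D^\times$-module $A$ and the torsor $\M\ra\Omega$. Since $\M/D^1=\Omega\times\mc{T}$, it is the constant sheaf $A$, with $G$ acting on $A$ through the determinant. Likewise, the restriction of $Rf_*\mc{G}_\pi^+$ to $\Omega$ is almost isomorphic to $A^+[-1]$.

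Put
$$X=H^2(\Sigma,\mc{G}_\pi),\qquad \mc{I}=\Gamma(\mb{P}^1(F),R^2f_*\mc{G}_\pi),$$
and define $X^+$ and $\mc{I}^+$ in the same way using $\mc{G}_\pi^+$. Excision for $\Omega\subset\mb{P}$ gives an exact sequence
\begin{equation}\label{exc}
H^1_c(\Omega,A)\ra X\ra\mc{I}\ra H^2_c(\Omega,A).
\end{equation}
Excision for the constant sheaf gives $H^1_c(\Omega,A)=\St\otimes A$ and $H^2_c(\Omega,A)=A$. By admissibility, $A$ is a union of finite $G$-submodules. So $\St\otimes A$ is a union of representations whose constituents, after extending scalars, are twists of the mod $p$ Steinberg representation. Hence $\res$ kills the image of $H^1_c(\Omega,A)$.

\medskip

\noindent\emph{Step 2: if the image of $x\in X$ in $\mc{I}^+$ is almost zero, then $\res(x)=0$.} The module $H^1_c(\Omega,A^+)$ is almost isomorphic to $H^1_c(\Omega,A)\otimes_{\mb{Z}_p}\mc{O}_C$, because the analogous statement holds for the cohomology of $\mb{P}$ and of the profinite set $\mb{P}^1(F)$. By Step 1, the map $\res:X^+\ra H^2(\mb{P},\pi^+)$ is therefore almost zero on the kernel of $X^+\ra\mc{I}^+$. Its target is almost isomorphic to $\pi\otimes_{\mb{Z}_p}\mc{O}_C$. So $\res(x)\otimes1$ is almost zero. As $\mc{O}_C$ is flat over $\mb{Z}_p$ and $\mc{O}_C/p$ is not almost zero, we get $\res(x)=0$.

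\medskip

\noindent\emph{Step 3: an equivariant integral.} Since $\mc{I}$ is a module over $C^\infty(\mb{P}^1(F),\Lambda)$, the map $u$ extends linearly to a $G$-equivariant map
$$\tilde u:C^\infty(\mb{P}^1(F),\pi)\ra\mc{I}.$$
The stalk of $\tilde u(\phi)$ at $z$ is the restriction of $u(\phi(z))$ to $\Sigma_z$.

The functions vanishing at $z$ form the $N_z$-module $C_c^\infty(N_z,\pi)$. It is spanned by the images of the equivariant maps from $C_c^\infty(N_z,\Lambda)$ given by $h\mapsto(n\mapsto h(n)nv)$, for $v\in\pi$. The module $C_c^\infty(N_z,\Lambda)$ has no $N_z$-coinvariants, because the characteristic function of a compact open subgroup is a sum of $p^j$ translates of one function, with $j$ arbitrarily large. Using two different points $z$, we see that $C^\infty(\mb{P}^1(F),\pi)$ has no $G^1$-coinvariants. So it maps to zero in the last term of \eqref{exc}, and $\tilde u$ takes values in the image of $X$.

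By Step 1 we may compose with $\res$. We get a $G$-equivariant map
$$m:C^\infty(\mb{P}^1(F),\pi)\ra\pi$$
with the following properties.
\begin{enumerate}
\item[(a)] On constant functions, $m$ is multiplication by $-2$ (Lemma \ref{lem:two}).
\item[(b)] If $\phi(z)=0$, then $m(\phi)\in\pi_z$ (by the description of these functions above).
\item[(c)] If $\phi(z)\in\pi_z$ for all $z$, then $m(\phi)=0$ (Lemma \ref{lem:fibre} and Step 2).
\end{enumerate}

\medskip

\noindent\emph{Step 4: conclusion.} By (a) and (b) we have $m(\phi)\equiv-2\phi(z)$ modulo $\pi_z$, for all $\phi$ and $z$. Let $z_0$ be the point fixed by $P$ and put $Q=\pi/\pi_{z_0}$. The congruence says that the composite
$$\Ind_P^G\pi=C^\infty(\mb{P}^1(F),\pi)\xrightarrow{\ m\ }\pi\ra\Ind_P^GQ$$
is $-2$ times the natural surjection. Hence $\Ind_P^G(2Q)$ is a subquotient of $\pi$. In particular it is admissible, so $2Q$ is an admissible representation of $P$.

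Then $N$ acts trivially on $2Q$, by the argument of Boyer used in Lemma 3.6 of \cite{cho}. Indeed, fix a compact open subgroup $T_0$ of the diagonal torus and identify $N$ with $F$. The groups $T_0\ltimes p^j\mc{O}_F$ for $j\in\mb{Z}$ are nested and conjugate in $P$, so their finite modules of invariants coincide.

If $2Q\neq0$, it therefore contains a character $\chi$ of $P$ over $k$, after enlarging $E$. Then $\Ind_P^G\chi$ is a subquotient of $\pi$, which we have excluded. So $2\pi\subset\pi_z$ for $z=z_0$, and hence for all $z$. Applying (a) and (c) to the constant function $2v$ gives $4v=0$.
\end{proof}

\subsection{Size of multiplicities}

\begin{lemm}\label{lem:fixed}
Let $\varphi:\pi\ra H^1(\M,\Lambda)$ be $G$-equivariant. If its image is fixed by an open subgroup of $D^1$, then its image is fixed by $G^1$.
\end{lemm}
\begin{proof}
We first note that an element of $\pi^\vee$ fixed by an open subgroup of $G^1$ is fixed by $G^1$. Indeed, the invariants under the principal congruence subgroups of $G^1$ form an increasing chain of submodules of the noetherian module $\pi^\vee$, so the chain is stationary. Its union is $G$-stable. The kernel of the action of $G^1$ on it is thus open and normal, hence equal to $G^1$.

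By Lemma \ref{lem:H1}(2), for $H\subset D^1$ small enough, the restrictions to $\M^\circ$ of all the classes $\varphi(v)$ come from $\M^\circ/H$. By Lemma \ref{lem:unif}, the map $\pi\ra H^1(\mc{U}_n,\Lambda)$ is invariant under an open subgroup of $G^1$. Composing it with linear forms, we see that it kills $\pi'=\ker(\pi\ra\pi_{G^1})$. Since $\pi'$ is $G$-stable, Lemma \ref{lem:H1}(1) gives $\varphi(\pi')=0$.
\end{proof}

\begin{coro}\label{cor:inf}
The module $\MM(\pi)$ is either zero or infinite.
\end{coro}
\begin{proof}
Suppose that $eS^1(\pi)$ is finite. The invariants of each conjugate of $\mu$ have finite index in $S^1(\pi)$. By Lemma \ref{lem:mu}, so do the invariants of $D^1$. By smoothness, an open subgroup of $D^1$ acts trivially on $S^1(\pi)$, and hence on $\Ext^1(\mc{F}_\pi,\Lambda)$. By \eqref{ss}, Lemma \ref{lem:fixed} applies to every element of $\MM(\pi)$. So $\MM(\pi)=\MM(\pi_{G^1})=0$.
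\end{proof}

\section{p-adic Langlands correspondence and \'etale cohomology}

In this section we prove the embedding theorems, first for $G$ alone and then with the action of $W$. Embeddings are continuous equivariant injections. We use freely that admissible unitary Banach representations form an artinian abelian category \cite{st}. Recall also that an embedding with admissible source is closed, since the cokernel of the dual map on unit balls is a finitely generated $\mc{O}$-torsion Iwasawa module.

\subsection{Banach representations}

Let $\Pi$ be an admissible unitary Banach representation of $G$, with unit ball $\Pi^\circ$. We put
$$\MM(\Pi)=\Hom^{\mathrm{cont}}_G(\Pi,eH^1(\M,E))=\Big(\varprojlim_s\MM(\Pi^\circ/\varpi^s)\Big)\otimes_{\mc{O}}E.$$
By Proposition \ref{prop:mult}, the module $eS^1(\Pi^\circ/\varpi^s)$ is free over $\mc{O}/\varpi^s$, compatibly with reduction. The inverse limit of these modules is the unit ball of a Banach space $eS^1(\Pi)$, and
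\begin{equation}\label{banach}
\MM(\Pi)\simeq\Hom_E^{\mathrm{cont}}(eS^1(\Pi),E(-1)).
\end{equation}
In particular, $\MM$ is exact on admissible unitary Banach representations.

\begin{lemm}\label{lem:big}
\begin{enumerate}
\item If $G^1$ acts non-trivially on $\Pi$, then $\MM(\Pi)$ has infinite dimension.
\item The $W$-module $\Hom_G^{\mathrm{cont}}(\Pi,H^1(\M,E))$ injects into a product of copies of $\MM(\Pi)$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) If the dimension is finite, then $\MM(\Pi^\circ/\varpi^s)$ is finite for all $s$, hence zero by Corollary \ref{cor:inf}. Proposition \ref{prop:kernel} gives $4(g-1)\Pi^\circ\subset\varpi^s\Pi^\circ$ for all $g\in G^1$ and all $s$. So $G^1$ acts trivially.

(2) Consider the map $\varphi\mapsto(e\,d\,\varphi)_{d\in D^1}$. An element of its kernel has image fixed by all conjugates of $\mu$. The image is then fixed by $D^1$ (Lemmas \ref{lem:mu} and \ref{lem:H1}(1)), and so by $G^1$ (Lemma \ref{lem:fixed}). It is zero by Lemma \ref{lem:H1}(4).
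\end{proof}

\begin{theo}\label{thm:all}
Let $p$ be any prime, let $F/\Qp$ be finite, and let $\Pi$ be an admissible unitary Banach representation of $\GL_2(F)$.
\begin{enumerate}
\item There is an embedding $\Pi\hookrightarrow H^1(\M_{LT,\infty},E)$ if and only if $\Pi^{\SL_2(F)}=0$.
\item Suppose that $\Pi^{\SL_2(F)}=0$ and that $\MM(\Pi)$ is $\sigma$-isotypic, for an absolutely irreducible finite-dimensional representation $\sigma$ of $W$. Then there is a $G\times W$-equivariant embedding $\Pi\otimes_E\sigma\hookrightarrow H^1(\M_{LT,\infty},E)$.
\end{enumerate}
\end{theo}
\begin{proof}
The condition in (1) is necessary by Lemma \ref{lem:H1}(4). Suppose that it holds. The socle of $\Pi$ is a finite sum $\bigoplus_i\Pi_i^{\oplus m_i}$ with the $\Pi_i$ irreducible and distinct, and it meets every non-zero closed subrepresentation. The division algebras $\End_G(\Pi_i)$ have finite dimension over $E$ \cite{ds}. By Lemma \ref{lem:big}(1) we can choose $m_i$ elements of $\MM(\Pi_i)$ which are linearly independent over $\End_G(\Pi_i)$. Together they define an injection of the socle into $eH^1(\M,E)$. By exactness of $\MM$ it extends to $\Pi$, and the extension is injective.

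For (2), the functor $\Hom_W(\sigma,\MM(-))$ is exact on subquotients of $\Pi$, and it has infinite dimension on each $\Pi_i$. The same argument embeds $\Pi$ in $\Hom_W(\sigma,H^1(\M,E))$. The evaluation map $\Hom_W(\sigma,H^1(\M,E))\otimes\sigma\ra H^1(\M,E)$ is injective, because $\sigma$ is absolutely irreducible.
\end{proof}

We will check the hypothesis of (2) using Theorem 1 of \cite{blr}. It says that if $\rho$ is absolutely irreducible of dimension two, then an $E[W]$-module on which every $w\in W$ satisfies the characteristic polynomial of $\rho(w)$ is $\rho$-isotypic.

\subsection{Hecke eigenspaces}

Let $F_0$ be a totally real field with a place $v$ whose completion is $F$. Let $D_0$ be a totally definite quaternion algebra over $F_0$, split at $v$, and let $U$ be a compact open level subgroup away from $v$. The space
$$\mc{S}(U)=C^0\big(D_0^\times\backslash(D_0\otimes\mb{A}_f)^\times/U,E\big)$$
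is an admissible unitary Banach representation of $G$. Let $\mb{T}(U)$ be the completed algebra generated by the Hecke operators at good places. It carries a two-dimensional pseudo-representation of $G_{F_0}$, with trace $t_U$ and determinant $d_U$, interpolating the Galois representations $r_\tau$ of automorphic representations $\tau$. As in \cite{em}, we normalise $r_\tau$ so that it is compatible with twists and $\tau$ has central character $\varepsilon\det r_\tau$.

\begin{prop}\label{prop:ES}
For $w\in W$, the operator $w^2-t_U(w)w+d_U(w)$ kills $\MM(\mc{S}(U)^\circ/\varpi^s)$.
\end{prop}
\begin{proof}
Exchange the invariants of $D_0$ at $v$ and at one infinite place, and let $Sh_{K'U}$ be the resulting Shimura curves, with $K'\subset D^\times$. Theorem 6.2 of \cite{slt} gives an isomorphism
$$S^1(\mc{S}(U)/\mc{S}(U)^\circ)\simeq\varinjlim_{K'}H^1(Sh_{K'U,\bar{F}_0},E/\mc{O}),$$
equivariant for $W$ and for the Hecke operators. By the congruence relation \cite{car} and Chebotarev's theorem, $G_{F_0}$ satisfies a Cayley-Hamilton identity on the right-hand side. According to the convention for the action of $G$ on $\M$, it is the identity interpolating either the $r_\tau$ or the $r_\tau^*(-1)$. By \eqref{twist} we are in the second case. We conclude by the exactness of $eS^1$ and the formula of Proposition \ref{prop:mult}.
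\end{proof}

\begin{theo}\label{thm:F}
Let $\mf{p}$ be the kernel of an $\mc{O}$-algebra map $\mb{T}(U)\ra\mc{O}$, with associated Galois representation $r:G_{F_0}\ra\GL_2(E)$. If $r|_{G_F}$ is absolutely irreducible, there is a $\GL_2(F)\times W$-equivariant embedding
$$\mc{S}(U)[\mf{p}]\otimes_E r|_{G_F}\hookrightarrow H^1(\M_{LT,\infty},E).$$
\end{theo}
\begin{proof}
By strong approximation, a $G^1$-invariant element of $\mc{S}(U)$ factors through the reduced norm. Eigenvectors of this kind have reducible Galois representation, so $\mc{S}(U)[\mf{p}]^{G^1}=0$. The space $\MM(\mc{S}(U)[\mf{p}])$ is a quotient of $\MM(\mc{S}(U))$, so it is $r|_W$-isotypic by Proposition \ref{prop:ES}. Apply Theorem \ref{thm:all}(2).
\end{proof}

\subsection{p-adic Langlands correspondence}

From now on $F=\Qp$. We normalise $B(\rho)$ as in \cite{em}: it is Colmez's $\Pi(\rho\otimes\varepsilon)$, it has central character $\varepsilon\det\rho$, and it is compatible with twists. For unitary characters $\eta_1,\eta_2$, let $I(\eta_1,\eta_2)$ be the continuous induction $\Ind_P^G(\eta_1\varepsilon\otimes\eta_2)$. It is irreducible unless $\eta_1\varepsilon=\eta_2$. In that case it is a non-split extension of a twist of the continuous Steinberg representation by a character. The irreducible subquotients of the $I(\eta_1,\eta_2)$ are called ordinary. We need four known results, all valid for every $p$.

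\medskip

\noindent(L1) (\cite{col}, \cite{cdp}.) The map $\rho\mapsto B(\rho)$ is a bijection from absolutely irreducible two-dimensional representations of $G_{\Qp}$ to absolutely irreducible non-ordinary admissible unitary Banach representations. For $\rho$ reducible, $B(\rho)$ is non-zero of finite length with ordinary constituents, and $B(\eta\oplus\eta)=I(\eta,\eta)^{\oplus2}$.

\medskip

\noindent(L2) (Theorems 1.2--1.4 of \cite{pt}.) Fix a unitary character $\zeta$ and a representation $\bar\rho$ over $k$ of determinant $\zeta\varepsilon^{-1}$, absolutely irreducible or a sum of two characters. They determine a block $\mc{R}$ of the category of locally finite smooth $\mc{O}$-torsion representations with central character $\zeta$. Let $R$ be the pseudo-deformation ring of $\bar\rho$ with determinant $\zeta\varepsilon^{-1}$, and let $t$ be the universal trace. Then $\mc{R}$ is anti-equivalent to the category of pseudo-compact modules over a finite $R$-algebra $\mc{A}$, and $R[1/p]$ is the centre of $\mc{A}[1/p]$. Thus $R$ acts functorially on $\mc{R}$. For $\rho$ absolutely irreducible it acts on $B(\rho)$ through $\tr\rho$, and it acts on $I(\eta_1,\eta_2)$ through $\eta_1+\eta_2$, whenever these traces define points of $R$.

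Modules which are finite and free over $\mc{O}$ correspond to the objects $\Pi/\Pi^\circ$ of $\mc{R}$ with $\Pi$ admissible of finite length. Let $\mf{p}_\rho\subset R$ be the prime defined by an absolutely irreducible $\rho$. If a power of $\mf{p}_\rho$ kills such a module, then all constituents of $\Pi$ are isomorphic to $B(\rho)$.

\medskip

\noindent(L3) (\cite{bb}; Proposition 2.2.1 of \cite{be}.) Let $r$ be de Rham with distinct Hodge-Tate weights, and suppose that its Weil-Deligne representation is a sum of two characters which differ on inertia. Consider the universal unitary completion of the locally algebraic representation attached to $r$. It is $B(r)$ if $r$ is absolutely irreducible. If $r$ is reducible, it is $I(\eta_1,\eta_2)$ for a suitable ordering of the constituents $\eta_1,\eta_2$ of $r$.

\medskip

\noindent(L4) (Theorem 1.5 of \cite{bip}.) The framed deformation ring $R^\square$ of $\bar\rho$ with determinant $\zeta\varepsilon^{-1}$ is an integral domain.

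\subsection{Galois action}

Fix an absolutely irreducible $\rho:G_{\Qp}\ra\GL_2(E)$. Our goal is to show that $\MM(B(\rho))$ is $\rho$-isotypic. We first prove the Cayley-Hamilton identity on all infinitesimal neighbourhoods of one automorphic point, and then propagate it using (L4).

We may enlarge $E$, and by \eqref{twist} we may twist $\rho$. So we assume that $\zeta=\varepsilon\det\rho$ has finite order. Let $\bar\rho$ be the semisimplified reduction of $\rho$, and keep the notation of (L2). We call an admissible object $\pi$ of $\mc{R}$ of bounded exponent \emph{good} if
$$w^2-t(w)w+\zeta\varepsilon^{-1}(w)$$
kills $\MM(\pi)$ for all $w\in W$. By exactness, good objects are stable under subquotients and finite direct sums. We call a Banach representation $\Pi$ good if all the $\Pi^\circ/\varpi^s$ are good. This does not depend on the lattice $\Pi^\circ$.

\medskip

Let $F_0$ be a real quadratic field in which $p$ splits into two places $v,v'$. Let $D_0$ be totally definite and split at all finite places. There is a cuspidal $\tau_0$ of parallel weight two such that $r_{\tau_0}$ has, at $v$, determinant $\zeta\varepsilon^{-1}$ and semisimplified reduction $\bar\rho$. Indeed, take a CM quadratic extension of $F_0$ in which $v$ is split if $\bar\rho$ is reducible and inert otherwise, and induce a Hecke character whose infinity type is a CM type. We may twist it by a character of finite order with prescribed components above $v$. In this way we first obtain the right reduction, and then correct the determinant by local characters of $p$-power order. Let $\psi$ be the central character of $\tau_0$. It has finite order and $\psi_v=\zeta$.

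Let $K$ and $K'$ be the groups $\GL_2(\mb{Z}_p)$ at $v$ and $v'$, and let $K'_n\subset K'$ be the principal congruence subgroups. Choose $U^p$ and $n_0\geq2$ such that $\tau_0$ has vectors fixed by $U^pK'_{n_0}$. Let $\mc{S}_n\subset\mc{S}(U^pK_n')$, for $n\geq n_0$, be the subspace with central character $\psi$. Let $\widetilde{\mc{S}}$ be the analogous space of continuous functions of level $U^p$. We take $U^p$ so small that all stabilisers modulo the centre are trivial. Then
\begin{equation}\label{free}
\widetilde{\mc{S}}\simeq C^0_\psi(K\times K',E)^{\oplus h}
\end{equation}
for some $h$, as a representation of $K\times K'$. The subscript denotes the central character. In particular $\widetilde{\mc{S}}^\circ/\varpi^s=\bigcup_n\mc{S}_n^\circ/\varpi^s$.

Put $V_a=\Sym^{2a}E^2\otimes\det^{-a}$. The matrix coefficients of the $V_a$ span the regular functions on $\PGL_2$, which are dense in $C^0(\PGL_2(\mb{Z}_p),E)$. Let $\sigma$ be a smooth irreducible representation of $K$ with central character $\zeta$. Its matrix coefficients have no common zero. By \eqref{free}, the images of the $K$-maps from $\sigma\otimes V_a$, for $a\geq0$, therefore span a dense subspace of any direct summand of $\mc{S}_n$. This is the density argument of \cite{em} and \cite{cdp}. For a summand stable under $G$ and the Hecke algebra, these images are spanned, after extending scalars, by vectors in classical automorphic representations $\tau$ with $\tau_v\supset\sigma$. For cuspidal $\tau$, the locally algebraic representation attached to $r_\tau|_{G_{\Qp}}$ is $\tau_v\otimes V_a$ \cite{ski}.

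We will use two kinds of types $\sigma$ (see \cite{bk}, \cite{hen}). The first is a supercuspidal type. For the second, choose smooth characters $\chi_1\neq\chi_2$ of $\mb{Z}_p^\times$ with product $\zeta$. They define a character $\chi$ of $J=K_0(p^c)$, where $p^c$ is the conductor of $\chi_1/\chi_2$, and we take $\sigma=\Ind_J^K\chi$. We say that the corresponding $\tau$ have type $\chi$. They are cuspidal, and (L3) applies to them. Extend $\chi$ by $\zeta$ to $JZ$, where $Z$ is the centre of $G$. Then $\End_G(\cInd_{JZ}^G\chi)=E[T^{\pm1}]$, the operator $T^j$ is supported on $JZ\diag(p^j,1)J$, and for $\lambda\in E^\times$ the quotient by $T-\lambda$ is an irreducible principal series.

The next lemma is a local-global compatibility statement of a standard kind (compare \cite{em}, \cite{pan}).

\begin{lemm}\label{lem:lg}
The component of $\mc{S}_n$ in the block $\mc{R}$ is good.
\end{lemm}
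\begin{proof}
A classical vector of type $\chi$ in this component lies in the image of the universal unitary completion of $\tau_v\otimes V_a$. By (L2) and (L3), $t(w)$ acts on it by $\tr r_\tau(w)$, and so does $t_U(w)$. By density, $t(w)=t_U(w)$ on the whole component. Also $d_U|_W=\zeta\varepsilon^{-1}$ on it. Now use Proposition \ref{prop:ES} and the exactness of $\MM$.
\end{proof}

\begin{lemm}\label{lem:point}
There is a $\tau$ of type $\chi$ in $\mc{S}_{n_0}$ such that $r=r_\tau|_{G_{\Qp}}$ is absolutely irreducible, with semisimplified reduction $\bar\rho$.
\end{lemm}
\begin{proof}
Let $\mc{S}'\neq0$ be the localisation of $\mc{S}_{n_0}$ at the maximal Hecke ideal of $\tau_0$. Suppose that every $\tau$ of type $\chi$ in $\mc{S}'$ has reducible local Galois representation. By density, $t_U(w)=2$ on $\mc{S}'$ for all $w$ in the commutator subgroup of $W$. Then all eigenforms in $\mc{S}'$ have reducible local Galois representation. But $\mc{S}'$ also contains an eigenform of supercuspidal type, whose local Galois representation is irreducible.
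\end{proof}

Fix such $\tau$ and $r$. By (L3), for some $a$ and $\lambda$, the representation $B(r)$ is the universal unitary completion of $(\cInd_{JZ}^G\chi)/(T-\lambda)\otimes V_a$. The next lemma is the reason for introducing the second place $v'$. Its proof is a limit multiplicity argument, in the spirit of \cite{ser}.

\begin{lemm}\label{lem:surj}
The operator $T-\lambda$ is surjective on $\mc{V}=\Hom_{JZ}(\chi\otimes V_a,\widetilde{\mc{S}})$.
\end{lemm}
\begin{proof}
Let $H_n$ be the image of $K_n'$ in $\PGL_2(\mb{Z}_p)$ and put $H=H_{n_0}$. By \eqref{free}, the dual $\mc{V}^*$ is free of finite rank over the noetherian domain $\mc{O}[[H]][1/p]$. The space $\mc{V}_n=\mc{V}^{H_n}$ consists of classical forms, and its dimension is a constant multiple of $[H:H_n]$.

Fix $\ell\geq1$. We claim that $T,T^2,\dots,T^\ell$ have trace zero on $\mc{V}_n$ for large $n$. The space $\mc{V}_n$ is a direct sum indexed by double cosets of level $U^pJK_n'$ modulo the centre, whose representatives $g$ can be taken in a fixed compact set. A diagonal block of $T^j$ vanishes unless some $\gamma\in D_0^\times/F_0^\times$ satisfies
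$$g^{-1}\gamma g\in U^p\cdot J\diag(p^j,1)J\cdot K_n'$$
modulo the centre. By discreteness, such $\gamma$ lie in a finite set independent of $n$. They are non-trivial by the condition at $v$. So the condition at $v'$ fails for large $n$, which proves the claim.

Fix an isomorphism $\bar{E}\simeq\mb{C}$. The components at $v$ of our forms are unitary principal series. They are tempered, because $\chi_1\neq\chi_2$ excludes the complementary series. So all eigenvalues $\lambda_i$ of $T$ on $\mc{V}_n$ have the same complex absolute value as $\lambda$. By the claim, for large $n$,
$$\sum_i\Big|\sum_{j=0}^{\ell}(\lambda_i/\lambda)^j\Big|^2=(\ell+1)\dim\mc{V}_n.$$
The multiplicity of $\lambda$ is therefore at most $\dim\mc{V}_n/(\ell+1)$.

Let $Q$ be the cokernel of $T-\lambda$ on $\mc{V}^*$. We have shown that $\dim Q_{H_n}/[H:H_n]$ tends to $0$. By a theorem of Harris (see Theorem 2.1 of \cite{blls}), this limit is the rank of $Q$. So $Q$ is torsion and $T-\lambda$ is injective on $\mc{V}^*$. By the duality of \cite{st}, it is surjective on $\mc{V}$.
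\end{proof}

\begin{lemm}\label{lem:thick}
Let $\Pi$ be admissible unitary of finite length, with central character $\zeta$ and all constituents isomorphic to $B(r)$. Then $\Pi$ is good.
\end{lemm}
\begin{proof}
We first show that every extension $0\ra\widetilde{\mc{S}}\ra\mc{X}\ra B(r)\ra0$ of unitary Banach representations with central character $\zeta$ splits. By \eqref{free} and Frobenius reciprocity it splits over $KZ$, so the map $\chi\otimes V_a\ra B(r)$ lifts to $\mc{X}$. By Lemma \ref{lem:surj} we can correct the lift so that $T-\lambda$ kills it. The universal property of $B(r)$ then gives a section.

By induction on the length, an embedding of the socle $B(r)^{\oplus m}$ of $\Pi$ in $\widetilde{\mc{S}}^{\oplus m}$ extends to $\Pi$. The extension is injective, hence a closed embedding. For the induced lattice, $\Pi^\circ/\varpi^s$ is a subrepresentation of finite length of $\bigcup_n(\mc{S}_n^\circ/\varpi^s)^{\oplus m}$ which belongs to $\mc{R}$. It is good by Lemma \ref{lem:lg}.
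\end{proof}

\begin{prop}\label{prop:iso}
The $W$-module $\MM(B(\rho))$ is $\rho$-isotypic.
\end{prop}
\begin{proof}
Call a finitely generated $\mc{A}$-module good if all its finite quotients correspond to good objects of $\mc{R}$. Let $\mc{A}_n$ be the largest $\mc{O}$-torsion-free quotient of $\mc{A}/\mf{p}_r^n\mc{A}$. It is good by (L2) and Lemma \ref{lem:thick}. Put $\mf{a}=\bigcap_n\ker(\mc{A}\ra\mc{A}_n)$. By compactness $\mc{A}/\mf{a}=\varprojlim_n\mc{A}_n$, and every finite quotient of it factors through some $\mc{A}_n$. So $\mc{A}/\mf{a}$ is good.

After enlarging $E$, both $r$ and $\rho$ have lattices with reduction $\bar\rho$. By (L4), the kernel $\mf{q}$ of $R\ra R^\square$ is then a prime contained in $\mf{p}_r$ and in $\mf{p}_\rho$. By Krull's intersection theorem, $\mf{a}$ vanishes after localising at $\mf{p}_r$, hence also after localising at $\mf{q}$. On the other hand $\mc{A}_{\mf{q}}\neq0$, since $\mc{A}[1/p]$ is a faithful finite $R[1/p]$-module. So the support of $\mc{A}/\mf{a}$ contains $\mf{q}$, and therefore $\mf{p}_\rho$.

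The largest torsion-free quotient of $\mc{A}/(\mf{a}+\mf{p}_\rho\mc{A})$ is thus non-zero and good. By (L2) it corresponds to a Banach representation whose constituents are $B(\rho)$. Hence $B(\rho)$ is good. Since $t$ acts on it by $\tr\rho$, we conclude by \cite{blr}.
\end{proof}

\subsection{\'Etale cohomology}

We can now prove the main theorem. We call $\rho$ scalar if $\rho\simeq\eta\oplus\eta$ for a character $\eta$.

\begin{theo}\label{thm:main}
Let $p$ be any prime and let $F=\Qp$.
\begin{enumerate}
\item Let $\rho:G_{\Qp}\ra\GL_2(E)$ be continuous. There is a $\GL_2(\Qp)\times W$-equivariant embedding
$$B(\rho)\otimes_E\rho\hookrightarrow H^1(\M_{LT,\infty},E)$$
if and only if $\rho$ is absolutely irreducible or scalar.
\item Let $\Pi$ be an absolutely irreducible admissible unitary Banach representation, and let $\sigma\neq0$ be a finite-dimensional representation of $W$. Take $E$ so large that, if $\Pi$ is ordinary, its inducing characters are defined over $E$. Then $\Pi\otimes_E\sigma$ embeds in $H^1(\M_{LT,\infty},E)$ exactly in the following cases, with $m\geq1$ arbitrary:
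\begin{enumerate}
\item $\Pi\simeq B(\rho)$ with $\rho$ absolutely irreducible, and $\sigma\simeq\rho^{\oplus m}$;
\item $\Pi$ is the irreducible quotient of $I(\eta_1,\eta_2)$, and $\sigma\simeq\eta_1^{\oplus m}$.
\end{enumerate}
\end{enumerate}
\end{theo}
\begin{proof}
We start with (2). Characters do not embed, by Theorem \ref{thm:all}(1). By (L1), every other $\Pi$ is as in (a) or (b). Put $\sigma_0=\rho$ in case (a) and $\sigma_0=\eta_1$ in case (b). Then $\MM(\Pi)$ is $\sigma_0$-isotypic. In case (a) this is Proposition \ref{prop:iso}. In case (b) it follows from Lemma \ref{lem:ps}, since $\MM(\Pi)\subset\MM(I(\eta_1,\eta_2))$.

Theorem \ref{thm:all}(2), applied to $\Pi^{\oplus m}$, gives an embedding of $\Pi\otimes\sigma_0^{\oplus m}$. Conversely, an embedding of $\Pi\otimes\sigma$ gives an injection of $\sigma$ into $\Hom_G^{\mathrm{cont}}(\Pi,H^1(\M,E))$. By Lemma \ref{lem:big}(2), the algebra $E[W]$ acts on this space through $\End_E(\sigma_0)$. So $\sigma$ is a sum of copies of $\sigma_0$.

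We turn to (1). If $\rho$ is absolutely irreducible, we use (a). If $\rho=\eta\oplus\eta$, then $B(\rho)\otimes\rho=I(\eta,\eta)\otimes\eta^{\oplus4}$, and we use (b). Finally, suppose that $\rho$ is not absolutely irreducible and that an embedding exists. After enlarging $E$, the representation $B(\rho)$ contains an absolutely irreducible ordinary $\Pi$, and $\Pi\otimes\rho$ embeds. By (2), $\rho$ is scalar.
\end{proof}

The group acting on the tower is the Weil group. On the image of the embedding in (1) its action extends continuously to $G_{\Qp}$, and in this sense the embedding is $\GL_2(\Qp)\times G_{\Qp}$-equivariant.

\subsection{Final remarks}

For $\rho$ absolutely irreducible, Theorem \ref{thm:main} describes $B(\rho)$ as the unique absolutely irreducible admissible subrepresentation of $\Hom_W(\rho,H^1(\M_{LT,\infty},E))$, up to isomorphism. It occurs there with infinite multiplicity. This recovers the correspondence from the cohomology, but it is not a new proof of its existence, since we have used (L1)--(L3).

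\medskip

For $p$ odd, the proof of Theorem \ref{thm:all}(1) also applies to torsion coefficients: every smooth admissible $\Lambda[\GL_2(F)]$-module without $\SL_2(F)$-invariants embeds in $H^1(\M_{LT,\infty},\Lambda)$. For $p=2$ we obtain only the statement for Banach representations, because of the factor $4$ in Proposition \ref{prop:kernel}.

\medskip

For $F\neq\Qp$ we have found all the admissible Banach representations in the cohomology. We do not prove that every absolutely irreducible $\rho:G_F\ra\GL_2(E)$ occurs together with one of them. Theorem \ref{thm:F} gives this for the $\rho$ which come from $p$-adic eigenforms.

\end{document}
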